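# Scale types on the continuum: every degree of homogeneity occurs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measurement structures are classified by their scale type $(M,N)$, where $M$ is the degree of homogeneity and $N$ the degree of uniqueness. By the Narens–Alper theorem, the only homogeneous types on the real line with $N$ finite are $(1,1)$, $(1,2)$ and $(2,2)$. We settle the remaining case. For every finite $M\ge 1$, the ordered real line with a single Borel relation of arity $M+1$ can have type $(M,\infty)$, and this arity is optimal. The result comes from Borel groups of circle homeomorphisms that are $k$-transitive but not $(k+1)$-transitive, for every $k\ge2$. No well-ordering of the reals is used.

## 1. Introduction

A numerical scale is determined only up to a group of admissible transformations. That group decides which statements about the measurements are meaningful, and it restricts the laws and evaluation rules that can be based on them (e.g., Roberts, 1980; Luce et al., 1990). Stevens (1946) observed that very few groups arise in practice. They are essentially those of ratio, interval and ordinal scales. A basic question of measurement theory is whether other kinds of scale are possible.

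The standard approach, due to Narens (1981), attaches two numbers to a structure. The degree of homogeneity $M$ counts how many scale values can be assigned freely. The degree of uniqueness $N$ counts how many values determine the scale. Narens (1981) and Alper (1987) proved that, on the real line, $M\ge1$ and $N<\infty$ force $N\le 2$. Their theorem leaves out the homogeneous structures with $N=\infty$ (see Luce and Narens, 1994, for open problems on scale type). Periodic and ordinal structures give $M=1$ and $M=\infty$. We know of no earlier example in between.

Related work points in two directions. On the rationals, Cameron (1989) realized every pair $M<N\le\infty$ by a countable free group. On a continuum, by contrast, a little transitivity tends to force much more. Whittaker (1967) obtained results of this kind for groups containing the affine or projective group. Giblin and Markovic (2006) proved that a 4-transitive group of orientation-preserving circle homeomorphisms is $n$-transitive for every $n$, provided that it contains a nonconstant path. One might therefore expect the Narens–Alper bound to survive without finite uniqueness, in the form "$M\le 2$ or $M=\infty$".

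This paper shows that there is no such bound. Every type $(M,\infty)$ is realized by one Borel relation of the smallest possible arity (Theorem 2). This completes the list of homogeneous scale types on the continuum (Theorem 3). The underlying groups act on the circle, and they show that no finite degree of transitivity can replace the path hypothesis of Giblin and Markovic (Theorem 4). We can also arrange that each admissible transformation is determined by its values on any interval (Theorem 5).

Like Cameron's, our groups are free. The new difficulty is that there are continuum many transitivity requirements, so they cannot be met in a sequence of steps. We meet them simultaneously. Each translate of a fixed tuple will contain a point from which a finite set containing that whole translate can be computed. This lets each generator anticipate the finitely many translates that it could spoil. Coding as a route to definability goes back to Miller (1989), and Horowitz and Shelah (2016) used it to build a Borel group with a maximality property. Reserving one point of each related tuple is reminiscent of Hrushovski (1993).

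Section 2 sets out the framework. Section 3 classifies the homogeneous scale types, and Section 4 describes the groups behind the new ones. Section 5 discusses limitations and open questions. The Appendix contains the proofs.

## 2. Preliminaries

### 2.1 Definitions

A *real structure* $\mathcal X=(\mathbb R,\ge,(R_j)_j)$ is the ordered real line with a family of finitary relations. It is *Borel* if it has countably many relations and each is a Borel set. An *automorphism* is an increasing bijection of $\mathbb R$ that maps each $R_j$ onto itself, acting coordinatewise. The automorphisms form the group $\operatorname{Aut}\mathcal X$ of admissible transformations.

Let $S=\mathbb R\cup\{\infty\}$ be the circle. Let $H$ be the Polish group of its orientation-preserving homeomorphisms, with the uniform topology. We identify the increasing bijections of $\mathbb R$ with the stabilizer $H_\infty$ of $\infty$.

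**Example 1.** Consider the relations
$$J=\{(x,y,z):x+y=2z\},\qquad U=\{(x,y):x-y=1\},$$
$$W=\{(x,y):x-y=2^n\text{ for some }n\in\mathbb Z\}.$$
The automorphisms of $(\mathbb R,\ge,J,U)$ are the translations, so this is a ratio scale in logarithmic coordinates. Those of $(\mathbb R,\ge,J,W)$ are the maps $x\mapsto2^nx+b$. Those of $(\mathbb R,\ge,J)$ are the increasing affine maps, which gives an interval scale. Those of $(\mathbb R,\ge,U)$ are the increasing bijections commuting with $x\mapsto x+1$. Finally, $(\mathbb R,\ge)$ is an ordinal scale.

### 2.2 Core axioms

The first axiom, *$M$-point homogeneity*, says that the structure cannot distinguish between two increasing $M$-tuples.

**HOM($M$):** For all $x_1<\dots<x_M$ and $y_1<\dots<y_M$, some automorphism maps $x_i$ to $y_i$ for each $i$.

The second, *$N$-point uniqueness*, says that $N$ values determine the scale.

**UNI($N$):** Two automorphisms that agree at $N$ distinct points are equal.

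A structure has *scale type* $(M,N)$ if $M$ is the supremum of its degrees of homogeneity and $N$ is its least degree of uniqueness. We set $N=\infty$ if there is no such degree. The structure is *homogeneous* if $M\ge1$. The five structures of Example 1 have types $(1,1)$, $(1,2)$, $(2,2)$, $(1,\infty)$ and $(\infty,\infty)$, respectively.

On the circle, a subgroup $G\le H$ is *$k$-transitive* if, for each $h\in H$ and each set of $k$ points, some element of $G$ agrees with $h$ on that set.

### 2.3 Baseline structures

Under finite uniqueness, the first three structures of Example 1 exhaust the homogeneous types.

**Theorem 1** (Narens, 1981; Alper, 1987). *A homogeneous real structure that satisfies UNI($N$) for some finite $N$ has type $(1,1)$, $(1,2)$ or $(2,2)$.*

The arity of the relations imposes a second restriction. It is due to F. S. Roberts (see Luce and Narens, 1985, Theorem 1.2).

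**Proposition 1.** *If a real structure satisfies HOM($M$) and all its relations $R_j$ have arity at most $M$, then its type is $(\infty,\infty)$.*

## 3. Structures without finite uniqueness

Our main result says that Proposition 1 is the only obstruction when $N=\infty$. Requiring the structure to be Borel adds no further restriction.

**Theorem 2.** *For integers $M,r\ge1$, the three conditions below are equivalent.*

1. *Some real structure whose relations $R_j$ have arity at most $r$ has type $(M,\infty)$.*
2. *For some Borel relation $R$ of arity at most $r$, the structure $(\mathbb R,\ge,R)$ has type $(M,\infty)$.*
3. *$r\ge M+1$.*

For instance, there is a Borel four-place relation that defines a scale on which any three values can be assigned freely, subject to order, but four values cannot.

Together with Theorem 1, this yields the full classification.

**Theorem 3.** *For $M,N\in\{1,2,\dots,\infty\}$, the three conditions below are equivalent.*

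1. *$(M,N)$ is the type of a real structure.*
2. *$(M,N)$ is the type of a Borel real structure.*
3. *Either $N=\infty$, or $(M,N)\in\{(1,1),(1,2),(2,2)\}$.*

| | $N=1$ | $N=2$ | $3\le N<\infty$ | $N=\infty$ |
|---|---|---|---|---|
| $M=1$ | YES | YES | NO | YES |
| $M=2$ | NO | YES | NO | YES\* |
| $3\le M<\infty$ | NO | NO | NO | YES\* |
| $M=\infty$ | NO | NO | NO | YES |

**Table 1: Existence of homogeneous scale types on the real line.** Starred entries are established here. The others follow from Example 1 and Theorem 1.

## 4. Groups of admissible transformations

The structures of Theorem 2 come from point stabilizers of the following circle groups.

**Theorem 4.** *For every integer $k\ge2$ there is a free, dense, Borel subgroup of $H$ that is $k$-transitive and not $(k+1)$-transitive. Two distinct elements of this group agree at only countably many points.*

For $k\ge4$ these groups fall under none of the cases in Theorem 1.1 of Giblin and Markovic (2006), which classifies the transitive subgroups of $H$ containing a nonconstant path. Their conclusion thus fails for general Borel groups, whatever finite degree of transitivity is assumed.

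In Theorem 2 we do not identify the full automorphism group. Raising the arity by two allows us to do so.

**Theorem 5.** *For every integer $M\ge1$ there is a Borel relation $R'$ of arity $M+3$ such that $(\mathbb R,\ge,R')$ has type $(M,\infty)$ and:*

1. *its automorphism group is a free, dense, Borel subgroup of $H_\infty$;*
2. *two automorphisms that agree on an uncountable set are equal.*

Such a scale shares one feature with each of two structures in Example 1. As with the interval scale, its values on any nondegenerate interval determine it everywhere. As with the ordinal scale, every closed relation invariant under its automorphisms is invariant under all increasing bijections. The latter property follows from density.

## 5. Discussion

Finite uniqueness is essential to the Narens–Alper explanation of why scale types are scarce. Without it, the completeness of the real line places no bound on finite degrees of homogeneity, even for a structure with a single Borel relation.

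### 5.1 Limitations

We classify the homogeneous types, not the groups of each type. Our relations are neither closed nor open, and we propose no empirical interpretation for them. Our groups are dense proper subgroups of $H$. They therefore do not bear on the classification of closed transitive groups proposed by Ghys (2001).

### 5.2 Future research directions

It would be useful to know how simple the examples can be. In particular, can the relation in Theorem 2 be $F_\sigma$? Can the group in Theorem 4 be $\sigma$-compact, or remain Borel while consisting of real-analytic maps? Our generators depend discontinuously on their data and have infinitely many breakpoints, so the construction answers none of these questions.

## 6. Appendix: Proofs of the results

### The construction

We use three standard facts.

- An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse. This is the Lusin–Souslin theorem (Kechris, 1995, Section 15).
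- Every standard Borel space admits a Borel injection into a Cantor set (same reference).
- There is a Cantor set $C\subset(0,1)$ that is algebraically independent over $\mathbb Q$ (von Neumann, 1928; Mycielski, 1964).

Finite sets and finite sequences carry their usual standard Borel structures. Whenever we pick an object from a countable set, we take the first suitable one in a fixed enumeration. All such choices below are therefore Borel.

Fix $k\ge2$. Let $Q=\mathbb Q\cup\{\infty\}$ and call its points *rational*. Put
$$A=\{\infty,1,\dots,k-1\},\qquad P=A\cup\{k\},$$
so that $|A|=k$ and $|P|=k+1$. We will build a $k$-transitive group in which only the identity maps $P$ into $Q$.

A finite partial map of $S$ is *monotone* if it is the restriction of an element of $H$. Equivalently, it is injective and preserves cyclic order. Let $\Theta$ be the standard Borel space of finite monotone maps $\theta$ such that
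$$A\subset\operatorname{ran}\theta\subset Q\quad\text{and}\quad \operatorname{dom}\theta\setminus Y_\theta\subset Q,\qquad\text{where }Y_\theta=\theta^{-1}(A).$$
The $k$ points of $Y_\theta$ are arbitrary. The group will have one generator for each $\theta\in\Theta$.

A *name* is a triple $\sigma=(\pi,L,\lambda)$. Here $\pi$ is a finite monotone map with at least two points in its domain, $L\subset S$ is finite, and $\lambda\in\Theta\times\{0,1,2,\dots\}$ is a label. The names form a standard Borel space $\Sigma$.

We first give each name its own supply of Möbius maps, using the classical freeness of generic matrices.

**Lemma 1.** *There is a Borel family $m_{\sigma,j}\in\mathrm{PSL}_2(\mathbb R)$, for $\sigma\in\Sigma$ and $j\ge0$, such that:*

*(a) for each $\sigma$, the sequence $(m_{\sigma,j})_j$ is dense in $\mathrm{PSL}_2(\mathbb R)$;*

*(b) no nonempty reduced word in the symbols $m_{\sigma,j}^{\pm1}$ maps a point of $Q$ to a point of $Q$.*

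**Proof.** Let $(T_j)$ list the rational $2\times2$ matrices with positive determinant, each infinitely often. Choose positive rationals $\varepsilon_j\to0$ such that $\det(T_j+\varepsilon_j\Xi)>0$ for every matrix $\Xi$ with entries in $(0,1)$. Take a Borel injection $(\sigma,j,r,s)\mapsto\xi(\sigma,j,r,s)\in C$, where $r,s\in\{1,2\}$. Let $m_{\sigma,j}$ be the Möbius map of the matrix
$$T_j+\varepsilon_j\big(\xi(\sigma,j,r,s)\big)_{r,s}.$$
Then (a) holds, and the entries of all these matrices are algebraically independent.

Suppose that $w(m_1,\dots,m_l)(c)=c'$, where $w$ is nonempty and reduced, the $m_i$ have distinct indices, and $c,c'\in Q$. With adjugates in place of inverses, this is a polynomial equation over $\mathbb Q$ in the entries. It therefore holds identically. Substituting $t^{-1}n_it$ for $m_i$ gives
$$w(n_1,\dots,n_l)(tc)=tc'\qquad\text{for all }t,n_1,\dots,n_l\in\mathrm{PSL}_2(\mathbb R).$$
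If $c\ne c'$, we can vary $tc'$ while keeping $tc$ fixed, which is absurd. If $c=c'$, then $w(n_1,\dots,n_l)$ is always the identity. This is also impossible, since $\mathrm{PSL}_2(\mathbb R)$ contains a free group of rank $l$. ∎

**Lemma 2.** *There is a Borel map $\sigma\mapsto g_\sigma\in H$ with the following properties. If $\sigma=(\pi,L,\lambda)$, then $g_\sigma$ extends $\pi$, and for each $x\notin\operatorname{dom}\pi$ there is $j$ with $g_\sigma(x)=m_{\sigma,j}(x)$.*

**Proof.** Let $I$ be a component of $S\setminus\operatorname{dom}\pi$, and let $I'$ be the corresponding component of $S\setminus\operatorname{ran}\pi$. Carry $I$ and $I'$ onto $(0,1)$ by orientation-preserving Möbius maps $\phi$ and $\psi$, each sending the first rational point of its arc to $1/2$. The sequence $D=(\psi m_{\sigma,j}\phi^{-1})_j$ is dense. It suffices to assemble an increasing homeomorphism of $(0,1)$ from members of $D$.

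For $i\in\mathbb Z$, put $s_{2i}=2^i/(1+2^i)$ and let $s_{2i+1}$ be the midpoint of $[s_{2i},s_{2i+2}]$. Let $b$ be the homeomorphism of $(0,1)$ that fixes each $s_{2i}$, has slope $1/2$ on $[s_{2i},s_{2i+1}]$, and has slope $3/2$ on $[s_{2i+1},s_{2i+2}]$. Let $\ell_i$ be the affine map that agrees with $b$ on $[s_i,s_{i+1}]$. Let $\eta_i$ be one third of the distance from $s_i$ to its nearest neighbour. The intervals $I_i=[s_i-\eta_i,s_i+\eta_i]$ are disjoint.

Let $n_i$ be the first member of $D$ that has no pole in $[s_i-\eta_i,s_{i+1}+\eta_{i+1}]$ and satisfies
$$|n_i-\ell_i|<\tfrac13\min(\eta_i,\eta_{i+1})$$
on that interval. This condition defines an open neighbourhood of $\ell_i$, so $n_i$ exists.

At the two endpoints of $I_i$, the function $\ell_{i-1}-\ell_i$ has absolute value $\eta_i$ and opposite signs. Hence $n_{i-1}-n_i$ has a least zero $u_i\in I_i$. Define $g=n_i$ on $[u_i,u_{i+1}]$. Then $g$ is continuous and strictly increasing on $(0,1)$. Moreover, $|g(u_i)-b(s_i)|<2\eta_i\to0$ as $|i|\to\infty$, so $g$ maps $(0,1)$ onto itself.

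Set $g_\sigma=\psi^{-1}g\phi$ on $I$, and $g_\sigma=\pi$ on $\operatorname{dom}\pi$. The maps $n_i$ and the points $u_i$ depend on $\sigma$ in a Borel way. Thus $\sigma\mapsto g_\sigma(x)$ is Borel for each $x$. These evaluations generate the Borel structure of $H$. ∎

A *letter* is a formal symbol $\alpha=\sigma^e$, where $\sigma=(\pi,L,\lambda)\in\Sigma$ and $e=\pm1$. Write
$$g_\alpha=g_\sigma^{\,e},\qquad E_\alpha=\operatorname{dom}(\pi^e),\qquad L_\alpha=L.$$
A *history* is a sequence $(c;\alpha_1,\dots,\alpha_n)$, with $n\ge0$ and $c\in Q$, that satisfies two conditions. First, $\alpha_{i+1}\neq\alpha_i^{-1}$ for $1\le i<n$. Second, the points
$$z_0=c,\qquad z_i=g_{\alpha_i}(z_{i-1})$$
satisfy $z_{i-1}\notin E_{\alpha_i}$ for $1\le i\le n$. The *endpoint* of the history is $z_n$.

**Lemma 3.** *Distinct histories have distinct endpoints.*

**Proof.** Write $\alpha_i=\sigma_i^{e_i}$. By Lemma 2, $z_i=m_{\sigma_i,j_i}^{e_i}(z_{i-1})$ for some $j_i$. The endpoint is therefore $w(c)$, where
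$$w=m_{\sigma_n,j_n}^{e_n}\cdots m_{\sigma_1,j_1}^{e_1}$$
is a reduced word. If a second history gives $w'(c')=w(c)$, then $w'^{-1}w(c)=c'$. By Lemma 1(b), $w$ and $w'$ are the same reduced word. So the two histories have the same letters, and $c=c'$. ∎

Let $\Omega\supset Q$ be the set of endpoints. The histories form a standard Borel space. By the Lusin–Souslin theorem, $\Omega$ is Borel and the history of $z\in\Omega$ is a Borel function of $z$.

A point is *marked* if it has a history of length at least one, and its *last letter* is then $\alpha_n$. All other points of $S$ are *unmarked*. Rational points have histories of length zero. By Lemma 3, **no marked point is rational**.

For $z\in\Omega$, define a finite set $K(z)$ by recursion along the history of $z$:
$$K(z_0)=P,\qquad K(z_i)=g_{\alpha_i}\big(K(z_{i-1})\cup L_{\alpha_i}\big).$$
The map $K$ is Borel. The definitions give the following rule.

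**Extension rule.** Let $z\in\Omega\setminus E_\alpha$, and suppose that $z$ does not have last letter $\alpha^{-1}$. Then $g_\alpha(z)$ is marked, its last letter is $\alpha$, and
$$K(g_\alpha(z))=g_\alpha\big(K(z)\cup L_\alpha\big).$$

We now define the generator attached to $\theta\in\Theta$, in five steps.

1. Put $V_\theta=P\cup\bigcup_{y\in Y_\theta\cap\Omega}K(y)$. This is a finite set.
2. Extend $\theta$ to a monotone map $\pi_\theta$ with range in $Q$, by adding the unmarked points of $V_\theta$ to its domain. This can be done one point at a time, in increasing order, since $Q$ is dense.
3. Put $\sigma_\theta=(\pi_\theta,\emptyset,(\theta,n))$, where $n\ge1$ is the least integer such that no marked point of $V_\theta$ has last letter $\sigma_\theta^{-1}$. Only finitely many $n$ are excluded.
4. Choose a finite set $B_\theta\subset Q$ that meets every component of $S\setminus\operatorname{ran}\pi_\theta$ and satisfies $B_\theta\cap(P\cup\operatorname{ran}\pi_\theta)=A$.
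5. Put $\tau_\theta=\big(\mathrm{id}_{B_\theta},\,g_{\sigma_\theta}(V_\theta),\,(\theta,0)\big)$ and
$$f_\theta=g_{\tau_\theta}\circ g_{\sigma_\theta}.$$

There is no circularity, because $g_\sigma$, $\Omega$ and $K$ were defined for all names before any generator was chosen. The map $\theta\mapsto f_\theta$ is Borel. The labels ensure that the names $\sigma_\theta,\tau_\theta$, for $\theta\in\Theta$, are all distinct. By steps 2 and 4,
$$\text{a marked point is never in }B_\theta\cup\operatorname{ran}\pi_\theta,\text{ and is in }\operatorname{dom}\pi_\theta\text{ only if it is in }Y_\theta.\tag{1}$$

For a word $w=\theta_n^{e_n}\cdots\theta_1^{e_1}$ in the formal symbols $\theta^{\pm1}$, write $f_w=f_{\theta_n}^{e_n}\circ\dots\circ f_{\theta_1}^{e_1}$. We call $\theta_n^{e_n}$ the *final symbol* of $w$.

**Lemma 4.** *For every nonempty reduced word $w$, there is a marked point $z\in f_w(P)$ with $f_w(P)\subset K(z)$. It can be chosen with last letter $\tau_\theta$ if the final symbol of $w$ is $\theta$, and with last letter $\sigma_\theta^{-1}$ if the final symbol is $\theta^{-1}$.*

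**Proof.** We use induction on the length of $w$. Write $w=\theta^{\pm1}v$, and abbreviate $\sigma=\sigma_\theta$ and $\tau=\tau_\theta$. If $v$ is nonempty, let $z$ be the point that the induction hypothesis provides for $v$.

*Case 1: $w=\theta^{-1}v$.* If $v$ is empty, take $z=k\in P\setminus A$. Then $z\in\Omega\setminus B_\theta$, it has no last letter, and $K(z)=P$. If $v$ is nonempty, then $z\notin B_\theta$ by (1), and its last letter is not $\tau$ because $w$ is reduced.

In both situations the extension rule applies to $z$ with the letter $\tau^{-1}$. The resulting point is marked, so by (1) the rule applies again with $\sigma^{-1}$. Thus $f_\theta^{-1}(z)\in f_w(P)$ is marked with last letter $\sigma^{-1}$, and
$$K(f_\theta^{-1}(z))\supset f_\theta^{-1}(K(z))\supset f_w(P).$$

*Case 2: $w=\theta v$, where $v$ is nonempty and $z\notin Y_\theta$.* By (1), $z\notin\operatorname{dom}\pi_\theta$. Its last letter is not $\sigma^{-1}$ because $w$ is reduced. The extension rule applies with $\sigma$ and then, by (1), with $\tau$. Thus $f_\theta(z)\in f_w(P)$ is marked with last letter $\tau$, and
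$$K(f_\theta(z))\supset f_\theta(K(z))\supset f_w(P).$$

*Case 3: $w=\theta v$, where $v$ is empty or $z\in Y_\theta$.* By step 1, $f_v(P)\subset V_\theta$. Since $|f_v(P)|=k+1$ and $|Y_\theta|=k$, there is a point $x\in f_v(P)\setminus Y_\theta$. Put $x'=g_\sigma(x)$.

- Suppose that $x$ is marked. Then $x\notin\operatorname{dom}\pi_\theta$ by (1), and its last letter is not $\sigma^{-1}$ by step 3. So $x'$ is marked with last letter $\sigma$, and $x'\notin B_\theta$ by (1).
- Suppose that $x$ is unmarked. Then $x\in\operatorname{dom}\pi_\theta\setminus Y_\theta$ by step 2, so $x'\in\operatorname{ran}\pi_\theta\setminus A$. Hence $x'$ is rational, has no last letter, and lies outside $B_\theta$ by step 4.

Either way, the extension rule applies to $x'$ with the letter $\tau$. Thus $f_\theta(x)\in f_w(P)$ is marked with last letter $\tau$, and
$$K(f_\theta(x))\supset g_\tau(L_\tau)=f_\theta(V_\theta)\supset f_w(P).$$
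This completes the induction. ∎

**Lemma 5.** *Every $h\in H$ is a uniform limit of generators $f_\theta$ that agree with $h$ on $h^{-1}(A)$.*

**Proof.** Fix an arc-length metric on $S$. Take finite sets $D_n$, with $A\subset D_n\subset Q$, whose longest complementary arcs have length tending to zero. Restrict $h$ to $h^{-1}(D_n)$. Move each domain point outside $h^{-1}(A)$ by less than $1/n$ to a rational point, keeping its assigned value and the cyclic order of the whole domain. This gives $\theta_n\in\Theta$ with $Y_{\theta_n}=h^{-1}(A)$.

The map $g_{\sigma_{\theta_n}}$ extends $\theta_n$, and $g_{\tau_{\theta_n}}$ fixes $A$. Hence $f_{\theta_n}=h$ on $h^{-1}(A)$.

On $D_n$, the map $g_{\sigma_{\theta_n}}^{-1}$ is within $1/n$ of $h^{-1}$. Both maps preserve cyclic order and $h^{-1}$ is a fixed homeomorphism, so $g_{\sigma_{\theta_n}}^{-1}\to h^{-1}$ uniformly. By step 4, $g_{\tau_{\theta_n}}$ has a fixed point in every component of $S\setminus D_n$, so it tends uniformly to the identity. Since $H$ is a topological group, $f_{\theta_n}\to h$. ∎

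Let $G\le H$ be the group generated by all the $f_\theta$, and put $\Gamma=G\cap H_\infty$.

**Lemma 6.** *The groups $G$ and $\Gamma$ have the following properties.*

*(a) Only the identity of $G$ maps $P$ into $Q$.*

*(b) $G$ and $\Gamma$ are free and Borel.*

*(c) $G$ is $k$-transitive and dense in $H$, and $\Gamma$ is dense in $H_\infty$.*

*(d) Every nonidentity element of $G$ has only countably many fixed points.*

**Proof.** By Lemma 4, $f_w(P)\not\subset Q$ for every nonempty reduced word $w$. This proves (a) and shows that the $f_\theta$ generate $G$ freely. The map $w\mapsto f_w$ on reduced words is thus a Borel injection, and its image $G$ is Borel. The subgroup $\Gamma$ is Borel because $H_\infty$ is closed. It is free by the Nielsen–Schreier theorem. This proves (b).

Both density statements in (c) follow from Lemma 5, since $\infty\in A$. For transitivity, let $h\in H$ and let $Z\subset S$ have $k$ points. Choose $h_1\in H$ with $h_1(Z)=A$, and put $h_2=h_1h^{-1}$. By Lemma 5, there are generators $f_1$ and $f_2$ that agree with $h_1$ on $Z$ and with $h_2$ on $h(Z)$, respectively. Then $f_2^{-1}f_1$ agrees with $h$ on $Z$.

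For (d), let $w$ be nonempty and reduced. Replacing each $\theta$ by $\tau_\theta\sigma_\theta$ gives a nonempty reduced word in letters, because these names are all distinct. For all but finitely many $x$, the trajectory of $x$ under this word avoids the relevant set $E_\alpha$ at every step. For such $x$, Lemma 2 gives $f_w(x)=v(x)$, where $v$ is one of countably many nonempty reduced words in the $m_{\sigma,j}$. By Lemma 1(b), each such $v$ is a nonidentity Möbius map, so it has at most two fixed points. ∎

### Proof of Proposition 1

Let $h\in H_\infty$, and let $x$ be a tuple with at most $M$ coordinates. By HOM($M$), some automorphism agrees with $h$ on those coordinates. Hence $x\in R_j$ if and only if $h(x)\in R_j$. Every $h\in H_\infty$ is therefore an automorphism. ∎

### Proof of Theorem 2

Clearly 2 implies 1, and 1 implies 3 by Proposition 1.

Assume 3, and carry out the construction with $k=M+1$. Put
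$$p=(1,\dots,M+1),\qquad R=\{g(p):g\in\Gamma\}.$$
The set $P$ consists of $\infty$ and the coordinates of $p$. By Lemma 6(a), the continuous map $g\mapsto g(p)$ is injective on $\Gamma$. Since $\Gamma$ is Borel, so is $R$. Moreover, $\Gamma\subset\operatorname{Aut}(\mathbb R,\ge,R)$.

Let $x_1<\dots<x_M$ and $y_1<\dots<y_M$. By $k$-transitivity, some element of $G$ maps $(\infty,x_1,\dots,x_M)$ to $(\infty,y_1,\dots,y_M)$. This element lies in $\Gamma$, so HOM($M$) holds.

By Lemma 6(a), $p$ is the only rational tuple in $R$. No automorphism can therefore map $p$ to $(2,\dots,M+2)$, and HOM($M+1$) fails.

Finally, fix a finite $N$ and consider $h(x)=x+\frac12\sin x$, which belongs to $H_\infty$. The function $h(x)-x$ takes alternating nonzero signs at some $N+1$ points. By density, the same holds for $g(x)-x$ for some $g\in\Gamma$. Then $g$ is not the identity, yet it has at least $N$ fixed points in $\mathbb R$. So UNI($N$) fails, and the type is $(M,\infty)$. ∎

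### Proof of Theorem 3

Clearly 2 implies 1, and 1 implies 3 by Theorem 1. The types $(1,1)$, $(1,2)$, $(2,2)$ and $(\infty,\infty)$ are realized by Borel structures in Example 1. The types $(M,\infty)$ with $M$ finite are realized by Theorem 2. Hence 3 implies 2. ∎

### Proof of Theorem 4

Take the group $G$ above. By Lemma 6(a), no element of $G$ agrees with $x\mapsto x+1$ on $P$, so $G$ is not $(k+1)$-transitive. The other assertions follow from Lemma 6(b)–(d). ∎

### Proof of Theorem 5

Let $\Gamma$, $p$ and $R$ be as in the proof of Theorem 2. Let $q_0,q_1,\dots$ list $\mathbb Q$ without repetition, and put
$$R'=\{(g(p),g(q_j),g(q_{j+1})):g\in\Gamma,\ j\ge0\}.$$
This is an injective Borel image of $\Gamma\times\{0,1,\dots\}$, so it is Borel. It is invariant under $\Gamma$.

Let $h$ be an automorphism of $(\mathbb R,\ge,R')$. Then $h(p)=g(p)$ for some $g\in\Gamma$, and $h'=g^{-1}h$ is an automorphism that fixes $p$. Only the identity of $\Gamma$ fixes $p$, so the section of $R'$ over $p$ is
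$$\{(q_j,q_{j+1}):j\ge0\}.$$
The map $h'$ carries this set onto itself. The point $q_0$ is the only first coordinate that is not a second coordinate, so $h'(q_0)=q_0$. By induction, $h'$ fixes every $q_j$. By continuity, $h'$ is the identity.

Thus $\operatorname{Aut}(\mathbb R,\ge,R')=\Gamma$. The proof of Theorem 2 shows that this group gives the type $(M,\infty)$. The remaining assertions follow from Lemma 6(b)–(d). ∎
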